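\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\e}{{\rm e}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Oscillatory integrals with holomorphic phases]{Scale-invariant bounds for oscillatory integrals with holomorphic phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the principle of non-stationary phase holds uniformly over all holomorphic phases. If $|\nabla f|\ge 1$ on a domain in $\C^n$ and $\phi$ is a smooth cut-off supported there, then
$$
\int_{\C^n} \e(\lambda f(z))\,\phi(z)\,dz \ = \ O(|\lambda|^{-N})
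$$
for every $N$, with a constant independent of $f$. No degree and no upper bound on $f$ or its derivatives is involved. We deduce the complex van der Corput lemma of every order, which had been thought to fail for non-polynomial phases, and a stationary phase bound $O(|\lambda|^{-n})$ which needs only a lower bound on the singular values of the Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Van der Corput's lemma bounds $\int_a^b e^{2\pi i\lambda f(x)}dx$ by $C_k|\lambda|^{-1/k}$ for any real phase with $|f^{(k)}|\ge1$, provided $f'$ is monotone when $k=1$; see \cite{Stein}. The constant does not depend on $f$, and so the bound is {\it scale-invariant}. In several variables much less is available. The uniform estimates of Carbery, Christ and Wright \cite{CCW} give small powers of $\lambda$. The methods of non-stationary and stationary phase give the full decay, but their constants depend on upper bounds for the derivatives of $f$; see \cite{ABZ} and \cite{OL}.

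In \cite{W}, Wright looked for scale-invariant bounds for the complex oscillatory integrals
$$
I_\phi(f) \ = \ \int_{\C^n}\e(f(z))\,\phi(z)\,dz, \qquad \e(w)=e^{2\pi i({\rm Re}\,w+{\rm Im}\,w)},
$$
where $f$ is holomorphic and $\phi\in C_c^\infty(\C^n)$. He obtained them for polynomials, with constants depending on the degree, and asserted that they fail for general holomorphic phases, already when $n=1$. We will show that they hold. In several variables they hold in a form which has no real counterpart.

Write $\B_r(a)$ for the open ball in $\C^n$ with centre $a$ and radius $r$, and put $\B_r=\B_r(0)$. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be holomorphic on $\B_2$ with $|\nabla f|\ge\mu\ge 0$ there. Then for all $\phi\in C_c^\infty(\B_1)$ and $N\ge1$,
$$
|I_\phi(f)| \ \le \ C_{n,N}\,(1+\mu)^{-N}\,\|\phi\|_{C^N}.
$$
More generally, if $g_1,g_2$ are holomorphic on $\B_2$, then
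\begin{equation}\label{main-g}
|I_{\phi g_1\overline{g_2}}(f)| \ \le \ C_{n,N}\,(1+\mu)^{-N}\,\|\phi\|_{C^N}\,\|g_1\|_{L^2(\B_2)}\|g_2\|_{L^2(\B_2)} .
\end{equation}
The constant depends only on $n$ and $N$.
\end{theorem}

By scaling and a partition of unity, the two balls can be replaced by any open set $\Omega\subseteq\C^n$ and a compact subset. In the next three statements we fix $\Omega$, a compact set $K\subset \Omega$ and $\phi\in C_c^\infty(\Omega)$. Constants may depend on these and on the dimensions and exponents involved, but never on the phase. Throughout, $\lambda\in\C\setminus\{0\}$.

First we have the complex van der Corput lemma.

\begin{theorem}\label{vdc}
Let $f$ be holomorphic on $\Omega$ with $|\partial^\alpha f|\ge1$ there, where $|\alpha|=k\ge1$. If $\partial^\alpha=\partial_j^k$ (in particular if $n=1$), or if $k=2$, then
$$
|I_\phi(\lambda f)| \ \le \ C\,|\lambda|^{-2/k}.
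$$
In the remaining cases $|I_\phi(\lambda f)|\le C|\lambda|^{-\sigma}$ for every $0<\sigma<2^{2-k}$.
\end{theorem}

For $k\ge2$ the exponent $2/k$ is attained by $z_j^k$. We make no claim of sharpness for mixed derivatives of order at least $3$. Next we have a second derivative test with the full $n$-dimensional decay, which is attained by $z_1^2+\cdots+z_n^2$.

\begin{theorem}\label{hess}
Let $f$ be holomorphic on $\Omega$, and suppose that its complex Hessian satisfies $|f''(z)v|\ge|v|$ for all $z\in\Omega$ and $v\in\C^n$. Then
$$
|I_\phi(\lambda f)| \ \le \ C\,|\lambda|^{-n}.
$$
\end{theorem}

These bounds have consequences for sublevel sets and for Fourier transforms. Below, $\xi\cdot z=\sum_j\xi_jz_j$.

\begin{corollary}\label{cor}
{\rm (a)} Let $F:\Omega\to\C^m$ be holomorphic with $|\nabla(w\cdot F)|\ge|w|$ on $\Omega$ for all $w\in\C^m$. Then the push-forward of $\phi\,dz$ under $F$ has a smooth density, and each derivative of this density is bounded independently of $F$. If $f,g$ are holomorphic and $|\nabla f|\ge1$ on $\Omega$, then for all $a\in\C$ and $\epsilon>0$,
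$$
|\{z\in K:|f(z)-a|\le\epsilon\}|\le C\epsilon^2,\qquad
\int_{K\cap\{f=a\}}\frac{|g|^2}{|\nabla f|^2}\,d{\mathcal H}^{2n-2}\le C\int_\Omega|g|^2 .
$$

{\rm (b)} For $f$ as in Theorem \ref{hess} and $q=2(n+2)/n$,
$$
\Bigl\|\int \e(\xi\cdot z+\lambda f(z))\,b(z)\phi(z)\,dz\Bigr\|_{L^q(\C^{n+1},\,d\xi\,d\lambda)} \ \le \ C\,\|b\|_{L^2}.
$$

{\rm (c)} For every entire function $f$ on $\C^n$, the tempered distribution $\xi\mapsto\int\e(f(z)-\xi\cdot z)\,dz$ is supported in the closure of $\nabla f(\C^n)$.
\end{corollary}

The last inequality in (a) runs in the opposite direction to the Ohsawa--Takegoshi extension theorem \cite{OT}.

The proof of Theorem \ref{main} uses $L^2$ estimates for the operator $\db+df\wedge$ and for Witten's differential \cite{Wi}. The identities behind these estimates come from the theory of Higgs bundles; see Simpson \cite{Si} and, for the corresponding Kodaira--Nakano argument, \cite{Se}. The same operators are studied in \cite{Fan}, \cite{LW} and \cite{DY} under hypotheses which dominate the Hessian by the gradient. We cannot make such a hypothesis. Instead we enlarge the complex to the phase space $\C^n\times\C^n$, where a Bochner inequality holds for every $f$, and we iterate this inequality over all scales. The outcome is a division theorem in the spirit of Skoda's \cite{Sk}, but with no weight depending on $f$.

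\subsection*{Structure of the paper}
Section \ref{illustration} contains some examples, including the one from \cite{W}. After an algebraic identity in Section \ref{prelims}, we state a spectral gap estimate and a homotopy formula in Section \ref{structural}. Theorem \ref{main} is deduced from them in Section \ref{proof-main}, and they are proved in Sections \ref{proof-gap} and \ref{proof-H}. Sections \ref{proof-vdc}--\ref{proof-cor} give the proofs of Theorems \ref{vdc} and \ref{hess} and of Corollary \ref{cor}.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $f$, $\lambda$ and $\mu$. We put $\partial_j=\partial/\partial z_j$, $\db_j=\partial/\partial\bar z_j$, $f_j=\partial_jf$, $f_{jk}=\partial_j\partial_kf$ and $\{X,Y\}=XY+YX$. Unmarked norms of forms are $L^2$ norms, and differential operators act on $L^2$ forms in the sense of distributions. A {\it primitive} of $u$ for an operator $D$ is a form $\beta$ with $D\beta=u$; for $u$ of degree $0$ this means that $u=0$. A {\it bump at scale $r$} is a smooth function supported in a ball of radius $r$ whose derivatives of order $m$ are $O_m(r^{-m})$.

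\section{An illustration}\label{illustration}

The negative assertion in \cite{W} rests on the functions
$$
f(z) \ = \ M^{-1}\bigl(e^{M(z+1)}-1\bigr), \qquad M\gg1,
$$
and on their squares. Here $|f'|\ge1$ on the half-plane ${\rm Re}\,z\ge-1$, and the many zeros of $f$ lie on its edge. The example does show that the natural sublevel set bound fails up to the boundary of the region where $|f'|\ge1$. At distance $d$ from the edge, however, $|f'|=e^{Md}$, and so a fixed cut-off supported inside the region sees no failure. In one variable this is the general picture. The function $\log|f'|$ is harmonic and nonnegative, so by Harnack's inequality $f'$ can vary at frequency $M$ in the interior only if it is exponentially large in $M$.

For $n\ge2$ this explanation is lost, since $\log|\nabla f|$ is merely plurisubharmonic. For instance $f=z_1+g(z_2)$ satisfies $|\nabla f|\ge1$ for every $g$. In general there is no fixed direction in which the derivative of $f$ is nonzero. The usual integration by parts produces $f''/|\nabla f|^2$, over which we have no control.

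Over ${\mathbb R}$ there is no result like Theorem \ref{main}. For $\lambda>0$ let $f$ be the inverse function of $t\mapsto t+(4\pi\lambda)^{-1}\sin 2\pi\lambda t$. Then $f$ is real analytic and $f'\ge2/3$, but $\int e^{2\pi i\lambda f}\phi\,dx\to\frac14\int\phi$ as $\lambda\to\infty$.

Finally, a lower bound for $|\det f''|$ would not suffice in Theorem \ref{hess}. Following an example of Gressman \cite{G}, take $f=M^{-1}e^{z_1}\sin(Mz_2)-z_2$, so that $\det f''=-e^{2z_1}$. The critical points in $\B_1$ are the points $(0,2\pi j/M)$, and $\e(\lambda f)=1$ at all of them when $\lambda\in (M/2\pi){\mathbb N}$. Suppose $\phi\in C_c^\infty(\B_1)$ is nonnegative with $\phi(0)>0$. By stationary phase, $\lambda^2|I_\phi(\lambda f)|$ tends along this sequence to a limit comparable to $M$.

\section{Preliminaries for the proof of Theorem \ref{main}}\label{prelims}

Consider an exterior algebra with a Hermitian inner product. Let $a_j,b_j$ $(1\le j\le n)$ denote exterior multiplication by $2n$ orthonormal covectors, and let ${\mathcal N}=\sum_j(a_ja_j^*+b_jb_j^*)$ count these covectors. Let $t_1,\dots,t_n$ be commuting differential operators in some auxiliary variables, with $[t_j^*,t_k]=\kappa\delta_{jk}$ for a real constant $\kappa$. For holomorphic $f$ put $\theta_j=f_j(z)+t_j$ and
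$$
A=\sum_j(b_j\db_j+a_j\theta_j),\qquad A'=\sum_j(a_j\partial_j+b_j\theta_j^*).
$$

\begin{lemma}\label{bochner}
We have $\{A,A^*\}=\{A',A'^*\}+\kappa(n-{\mathcal N})$. If all $t_j=0$, then also $\{A,A'^*\}=0$.
\end{lemma}

\begin{proof}
If the $e_l$ are exterior multiplications by orthonormal covectors and $X=\sum_l e_lT_l$ with scalar operators $T_l$, then
$$
\{X,X^*\}=\sum_lT_l^*T_l+\sum_{l,m}e_le_m^*\,[T_l,T_m^*].
$$
Set $Y=\sum_j(\theta_j^*\theta_j-\partial_j\db_j)$. Using $\sum\theta_j\theta_j^*=\sum\theta_j^*\theta_j-n\kappa$, we find
\begin{align*}
\{A,A^*\}&=Y+\sum_{j,k}\bigl(a_jb_k^*f_{jk}+b_ja_k^*\overline{f_{kj}}\bigr)-\kappa\sum_ja_ja_j^*,\\
\{A',A'^*\}&=Y-n\kappa+\sum_{j,k}\bigl(a_jb_k^*f_{kj}+b_ja_k^*\overline{f_{jk}}\bigr)+\kappa\sum_jb_jb_j^*.
\end{align*}
The Hessian terms agree since $f_{jk}=f_{kj}$, and the first claim follows. When $t_j=0$ we have $A'^*=\sum_j(b_j^*f_j-a_j^*\db_j)$. All the operators $\db_j$ and $f_k$ commute, so $\{A,A'^*\}=\sum_j(\db_jf_j-f_j\db_j)=0$.
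\end{proof}

On $\C^n$ we declare the $dz_j,d\bar z_j$ to be orthonormal. Except in Section \ref{proof-H} we take $a_j=dz_j\wedge$, $b_j=d\bar z_j\wedge$ and $t_j=0$. Thus $A=\db+df\wedge$, and
$$
d_f \ := \ A+A' \ = \ d+(df+\overline{df})\wedge
$$
is Witten's differential. We have $A^2=d_f^2=0$. By Lemma \ref{bochner}, $\Box:=\{d_f,d_f^*\}$ equals $2\{A,A^*\}$, which is $-\frac12\Delta_{{\mathbb R}^{2n}}$ plus a Hermitian term of order zero. Hence for smooth compactly supported forms,
\begin{equation}\label{Q}
{\mathcal Q}(u) \ := \ \|d_fu\|^2+\|d_f^*u\|^2 \ = \ 2\bigl(\|Au\|^2+\|A^*u\|^2\bigr).
\end{equation}

\section{A spectral gap statement}\label{structural}

Theorem \ref{main} will be derived from the following estimate. We take $f$ to be a polynomial only so that it is globally defined. Its degree plays no role.

\begin{proposition}\label{gap}
There are constants $\mu_n\ge1$ and $C_n$ with the following property. If $f$ is a polynomial with $|\nabla f|\ge\mu\ge\mu_n$ on $\B_{5n}$, then
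$$
\mu\,\|u\| \ \le \ C_n\bigl(\|Au\|+\|A^*u\|\bigr)
$$
for all smooth forms $u$, of any degree, with compact support in $\B_2$.
\end{proposition}

The heart of the matter is a statement which makes no assumption on $\nabla f$. Introduce a second variable $\eta\in\C^n$, and let ${\mathcal E}$ be the exterior algebra generated by the $dz_j$, $d\bar z_j$ and $d\bar\eta_j$. On ${\mathcal E}$-valued forms on $\C^{2n}$ consider
$$
D=\db+\vartheta\wedge,\qquad \vartheta=\sum_j(f_j(z)-\eta_j)\,dz_j,
$$
where now $\db$ acts in all $2n$ variables. Then $D^2=0$.

\begin{lemma}\label{homotopy}
For every polynomial $f$ there is a linear operator $H$, defined on ${\mathcal E}$-valued $L^2$ forms of degree at most $n$ and lowering degree by one, such that

{\rm (i)} $\|Hu\|\le C_n\|u\|$;

{\rm (ii)} $Hu$ is supported within distance $1/2$ of the support of $u$;

{\rm (iii)} $v=DHv+HDv$ for all smooth compactly supported $v$ of degree at most $n-1$.
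\end{lemma}

The proofs of Proposition \ref{gap} and Lemma \ref{homotopy} are deferred to Sections \ref{proof-gap} and \ref{proof-H}.

\section{The proof of Theorem \ref{main}}\label{proof-main}

We prove \eqref{main-g}. By scaling and a partition of unity we may assume that the hypotheses hold on $\B_{6n}$. Replacing $f$ by its Taylor polynomials and $\mu$ by $\mu/2$, we may assume that $f$ is a polynomial with $|\nabla f|\ge\mu$ on $\B_{5n}$. We also rename $\frac\pi2(1+i)f$ as $f$, so that the integral becomes $\int e^{2(f-\bar f)}\phi g_1\overline{g_2}\,dz$. The bound is trivial for $\mu\le\mu_n$. So by Proposition \ref{gap} and \eqref{Q} we may assume that $\mu\ge1$ and
\begin{equation}\label{gapQ}
\mu\|u\| \ \lesssim \ {\mathcal Q}(u)^{1/2}\qquad\text{for all forms } u\in H^1_0(\B_2).
\end{equation}
In this section $\|\cdot\|_r$ is the $L^2$ norm on $\B_r$.

\begin{lemma}\label{primitive}
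Let $1\le r<r'\le2$, and let $u$ be a smooth form on $\B_{r'}$ with $u,d_fu\in L^2$. Then there is a smooth form $\beta$ on $\B_{r'}$ with
$$
\|\beta\|_{r'}\lesssim\mu^{-1}\|u\|_{r'},\qquad
\|u-d_f\beta\|_r\lesssim\mu^{-1}\|d_fu\|_{r'}+\mu^{-N}\|u\|_{r'}.
$$
\end{lemma}

\begin{proof}
By \eqref{gapQ} the Dirichlet problem $\Box p=u$ has a solution $p\in H^1_0(\B_{r'})$, and $p$ is smooth in the interior. Put $\beta=d_f^*p$ and $w=d_fp$. Since ${\mathcal Q}(p)=\langle u,p\rangle$, \eqref{gapQ} gives $\|\beta\|_{r'}+\|w\|_{r'}\lesssim\mu^{-1}\|u\|_{r'}$. Moreover $u-d_f\beta=d_f^*w$ and $\Box w=d_fu$.

For real $\chi\in C_c^\infty(\B_{r'})$ we have
$$
{\mathcal Q}(\chi w)={\rm Re}\,\langle\chi\,d_fu,\chi w\rangle+\tfrac12\int|\nabla\chi|^2|w|^2 .
$$
Together with \eqref{gapQ}, this gives
$$
\mu\|\chi w\| \ \lesssim \ {\mathcal Q}(\chi w)^{1/2} \ \lesssim_\chi \ \mu^{-1}\|d_fu\|_{r'}+\|w\|_{L^2({\rm supp}\,\chi)} .
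$$
Apply this successively to cut-offs $\chi_1,\dots,\chi_N$, where $\chi_i=1$ on ${\rm supp}\,\chi_{i+1}$ and $\chi_N=1$ on $\B_r$. We obtain the required bound for $\|d_f^*w\|_r\le{\mathcal Q}(\chi_Nw)^{1/2}$.
\end{proof}

Normalise $\|g_1\|_2=\|g_2\|_2=\|\phi\|_{C^N}=1$, and set
$$
u_0=e^{f-\bar f}g_1\,dz_1\wedge\cdots\wedge dz_n,\qquad v=e^{\bar f-f}g_2\,dz_1\wedge\cdots\wedge dz_n .
$$
Our integral is $\langle\phi u_0,v\rangle$. Since
$$
d_f=\sum_j\bigl(a_j(\partial_j+f_j)+b_j(\db_j+\overline{f_j})\bigr),\qquad
d_f^*=\sum_j\bigl(a_j^*(\overline{f_j}-\db_j)+b_j^*(f_j-\partial_j)\bigr),
$$
we see that $d_fu_0=0$ and $d_f^*v=0$.

We now define forms $u_\gamma,\beta_\gamma$ for multi-indices $|\gamma|\le N$, on a fixed decreasing sequence of balls containing $\B_1$. Given $u_\gamma$, let $\beta_\gamma$ be supplied by Lemma \ref{primitive} and put $\varepsilon_\gamma=u_\gamma-d_f\beta_\gamma$. For $\gamma\ne0$ let
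$$
u_\gamma=\sum_jdz_j\wedge\beta_{\gamma-e_j},
$$
where the $e_j$ are the unit multi-indices and terms with a negative entry are omitted. Observe that
$$
\sum_jdz_j\wedge u_{\gamma-e_j}=0 .
$$
For $|\gamma|=1$ this holds because $u_0$ has type $(n,0)$. For $|\gamma|\ge2$ it holds because $dz_j\wedge dz_k$ is antisymmetric in $j,k$. Hence $d_fu_\gamma=\sum_jdz_j\wedge\varepsilon_{\gamma-e_j}$. By Lemma \ref{primitive} and induction on $|\gamma|$, on the relevant balls,
\begin{equation}\label{sizes}
\|u_\gamma\|\lesssim\mu^{-|\gamma|},\qquad\|d_fu_\gamma\|+\|\varepsilon_\gamma\|\lesssim\mu^{-N}.
\end{equation}

Since $d_f^*v=0$ and $v$ has type $(n,0)$, for $\psi\in C_c^\infty(\B_1)$ and any smooth form $\beta$ we have
$$
\langle\psi\,d_f\beta,v\rangle=-\langle d\psi\wedge\beta,v\rangle=-\sum_j\langle\partial_j\psi\,dz_j\wedge\beta,v\rangle .
$$
Put $J_m=\sum_{|\gamma|=m}\langle\partial^\gamma\phi\;u_\gamma,v\rangle$. The last identity shows that
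$$
J_m=-J_{m+1}+\sum_{|\gamma|=m}\langle\partial^\gamma\phi\;\varepsilon_\gamma,v\rangle\qquad(0\le m<N).
$$
By \eqref{sizes}, $J_N$ and all the error terms are $O(\mu^{-N})$. Hence so is $J_0=\langle\phi u_0,v\rangle$, which proves Theorem \ref{main}.

\section*{\bf Proofs of Proposition \ref{gap} and Lemma \ref{homotopy}}

\section{Proof of Proposition \ref{gap}}\label{proof-gap}

We use Lemma \ref{homotopy} to solve $D\beta=u$ on polydiscs. We then remove the variable $\eta$ and patch the local solutions together. Fix $z^0\in\C^n$ and write $P_R=\{|z_j-z_j^0|<R,\ |\eta_j|<R\ \text{for all }j\}$.

\subsection*{Step 1: solving $D\beta=u$}
{\it Let $R\ge1$, and suppose that $|\nabla f(z)|\ge2nR$ on $P_{2R}$. Then every $D$-closed ${\mathcal E}$-valued form $u\in L^2(P_{2R})$ has a primitive on $P_R$ of norm at most $C_{n,R}\|u\|$.}

Fix $\chi\in C_c^\infty(P_{2R})$ with $0\le\chi\le1$ and $\chi=1$ near the closure of $P_{R+1/2}$. Suppose that $v$ has degree at most $n-1$ and that $v,Dv\in L^2_{\rm loc}(P_{2R})$. Mollifying $\chi v$ and using Lemma \ref{homotopy}, we get
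\begin{equation}\label{localH}
v=DH(\chi v)+H(\chi Dv)\qquad\text{on }P_R .
\end{equation}
If $\deg u\le n-1$, we take $v=u$ and obtain the primitive $H(\chi u)$.

Suppose that $\deg u=n$. Our hypothesis ensures that $\vartheta$ does not vanish on $P_{2R}$; this is the only place where it is used. Let $\iota$ be contraction with
$$
|\nabla f-\eta|^{-2}\sum_j\overline{(f_j-\eta_j)}\,\partial/\partial z_j .
$$
Then $\{D,\iota\}=1+E$, where $E=\{\db,\iota\}$ has order zero and commutes with $D$. It lowers the number of $dz$'s, so it is nilpotent. Hence $u=Dv$ with $v=\iota(1+E)^{-1}u\in L^2_{\rm loc}$. We have no useful bound for $v$, but applying $D$ to \eqref{localH} gives $u=DH(\chi u)$ on $P_R$. So $H(\chi u)$ is again a primitive with the required bound.

For $\deg u>n$ we use the Kodaira--Nakano argument. Let $x_1,\dots,x_{2n}$ be the coordinates centred at $(z^0,0)$, and put $\varphi=-\sum_l\log(4R^2-|x_l|^2)$. Give $P_{2R}$ the complete K\"ahler metric $\omega=i\partial\db\varphi$ and the weight $e^{-\nu\varphi}$. Let $D$ act on all forms, and put $D'=\partial-\nu\,\partial\varphi\wedge+\bar\vartheta\wedge$. If $\Lambda$ is the adjoint of $\omega\wedge$, the K\"ahler identities for the Higgs line bundle with field $\vartheta$ state that
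$$
[\Lambda,D]=-iD'^*,\qquad[\Lambda,D']=iD^* ;
$$
see \cite[Lemma 3.1]{Si}. They imply
$$
\{D,D^*\}-\{D',D'^*\}=\bigl[\,i\{D,D'\},\Lambda\bigr]=\bigl[\,(\nu\omega+i\partial\vartheta+i\db\bar\vartheta)\wedge,\ \Lambda\bigr].
$$
Here $\partial\vartheta=\sum_jdz_j\wedge d\eta_j$ does not involve $f$, and it is bounded in the metric $\omega$. On forms of degree $p$ we have $[\omega\wedge,\Lambda]=p-2n$. So we can fix $\nu=\nu(n,R)\ge2$ such that $\{D,D^*\}\ge1$ on compactly supported forms of degree greater than $2n$.

Since the metric is complete, the standard duality argument \cite[Ch.\ VIII]{Dem} gives every $D$-closed $L^2$ form of degree greater than $2n$ a primitive of no larger norm. Apply this to $u\wedge d\eta_1\wedge\cdots\wedge d\eta_n$, and keep the part of the primitive which contains all the $d\eta_j$. As $\nu\ge2$, the weighted norm is dominated by the Euclidean one on $P_{2R}$, and the two are comparable on $P_R$. This completes Step 1.

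\subsection*{Step 2: removing $\eta$}
{\it Let $R\ge1$ and $R'=2^{n+1}R$. Suppose that $|\nabla f|\ge nR'$ on the polydisc of radius $R'$ about $z^0$, and that $u$ is an $A$-closed $L^2$ form there. Then $u$ has an $A$-primitive on the polydisc of radius $R$, of norm at most $C_{n,R}\|u\|$.}

On the full exterior algebra of $\C^{2n}$ put
$$
\tilde D=A+B,\qquad B=\db_\eta+\sum_j\eta_j\,d\eta_j\wedge .
$$
Then $\tilde D^2=0$, and $\tilde D=D+\sum_j\eta_j\tau_j\wedge$ where $\tau_j=d\eta_j+dz_j$. Every form can be written uniquely as $U=\sum_JU_J\wedge\tau^J$, where $J\subseteq\{1,\dots,n\}$ and the $U_J$ are ${\mathcal E}$-valued.

Suppose that $\tilde DU=0$ and that $U_J=0$ for $|J|<i$. Then $DU_J=0$ for $|J|=i$. By Step 1 we can solve $DV_J=U_J$ on the polydisc of half the radius. The form $U-\tilde D\sum_{|J|=i}V_J\wedge\tau^J$ is closed and has no components with $|J|\le i$. Its norm is $O(\|U\|)$, since $\eta$ is bounded. After $n+1$ such steps we conclude that every $\tilde D$-closed $U\in L^2(P_{R'})$ equals $\tilde DV$ on $P_R$, with $\|V\|\le C_{n,R}\|U\|$. We apply this to $U=u\wedge d\eta_1\wedge\cdots\wedge d\eta_n$.

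Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and set
$$
\Theta=\bigwedge_{j=1}^n\bigl(\psi(|\eta_j|^2)\,d\eta_j-\psi'(|\eta_j|^2)\,d\bar\eta_j\bigr).
$$
Then $\db\Theta=\sum_j\eta_j\,d\eta_j\wedge\Theta$, and hence $BV\wedge\Theta=\db_\eta(V\wedge\Theta)$. Let $\Pi V$ be the integral of $V\wedge\Theta$ over the $\eta$ variables. It follows that $\Pi BV=0$, while $\Pi AV=A\Pi V$. Also $\Pi U=c_nu$ with $c_n\neq0$, because $\int_\C\psi'(|\eta|^2)\,d\eta=-\pi$. Therefore $c_n^{-1}\Pi V$ is the required primitive.

\subsection*{Step 3: patching}
A box is a product of $2n$ bounded open intervals in $\C^n={\mathbb R}^{2n}$. For a box $Q$, let $Q^R$ be obtained by extending each interval by $R$ at both ends. For $0\le m\le2n$ consider the following statement.

$({\mathcal P}_m)$ {\it For every $L\ge2$ there are $R,\mu,C$, depending only on $n$ and $L$, as follows. If the last $2n-m$ sides of $Q$ have length at most $L$ and $|\nabla f|\ge\mu$ on $Q^R$, then every $A$-closed $u\in L^2(Q^R)$ has a primitive on $Q$ of norm at most $C\|u\|$.}

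Step 2 gives $({\mathcal P}_0)$. Assume $({\mathcal P}_m)$, and let $R_1$ be the radius it provides for $L$. Let $Q$ be as in $({\mathcal P}_{m+1})$, let $t$ be the $(m+1)$th real coordinate, and put $Q_i=Q\cap\{|t-i|<1\}$ for $i\in{\mathbb Z}$.

By $({\mathcal P}_m)$ with $L+2R_1$ in place of $L$, the form $u$ has a primitive $\beta_i$ on each nonempty $Q_i^{R_1}$. The difference $\beta_i-\beta_{i+1}$ is closed on $(Q_i\cap Q_{i+1})^{R_1}$. By $({\mathcal P}_m)$ again, it equals $A\gamma_i$ on $Q_i\cap Q_{i+1}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and equal to $1$ on $[\frac23,\infty)$. Define
$$
\beta=\beta_i-A\bigl(\chi(t-i)\gamma_i\bigr)\qquad\text{on }Q\cap\{i<t<i+1\}.
$$
This equals $\beta_i$ near $t=i$ and $\beta_{i+1}$ near $t=i+1$, so $A\beta=u$ on $Q$. We have $A(\chi\gamma_i)=\chi(\beta_i-\beta_{i+1})+\db\chi\wedge\gamma_i$, and the enlarged boxes have bounded overlap. Hence $\|\beta\|\lesssim\|u\|$, which proves $({\mathcal P}_{m+1})$.

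\subsection*{Step 4: the gap}
Let $R_0,\mu_0$ be the constants in $({\mathcal P}_{2n})$, which applies to all boxes. Suppose that $|\nabla f|\ge\mu_0$ on $Q^{2R_0}$, and let $u$ be smooth with compact support in $Q$. We solve $A\beta_1=Au$ on $Q^{R_0}$, and then $A\beta_2=u-\beta_1$ on $Q$. Then
$$
\|u\|^2=\langle\beta_1,u\rangle+\langle\beta_2,A^*u\rangle\lesssim\|Au\|\,\|u\|+(\|u\|+\|Au\|)\,\|A^*u\|,
$$
and so $\|u\|\lesssim\|Au\|+\|A^*u\|$.

For $f$ as in the proposition, apply this to $f(sz)$ on $Q=s^{-1}(-2,2)^{2n}$, where $s=\mu_0/\mu$. This is allowed once $\mu\ge2R_0\mu_0$, because $(-3,3)^{2n}\subset\B_{5n}$. Rescaling the coefficients of the forms multiplies $A$ and $A^*$ by $s$. Proposition \ref{gap} follows.

\section{Proof of Lemma \ref{homotopy}}\label{proof-H}

For $s>0$, let $\|\cdot\|_s$ now denote the $L^2$ norm, with respect to Lebesgue measure, for the inner product on ${\mathcal E}$ in which the covectors
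\begin{equation}\label{frame}
s\,dz_j,\qquad s^{-1}d\bar z_j,\qquad s^{-1}d\bar\eta_j-2n\,s\,dz_j\qquad(1\le j\le n)
\end{equation}
are orthonormal. The matrix relating the frames at $s$ and $s/2$ does not depend on $s$. So there is a $C_0=C_0(n)\ge 1$ with
\begin{equation}\label{compare}
C_0^{-1}\|u\|_s\le\|u\|_{s/2}\le C_0\|u\|_s .
\end{equation}
Let ${\mathcal D}_s=D+D^*$, the adjoint being taken for $\|\cdot\|_s$. We claim that
\begin{equation}\label{lowgap}
{\mathcal D}_s^2\ge1\quad\text{on smooth compactly supported forms of degree at most }n-1 .
\end{equation}

First take $s=1$, and let $a_j,b_j,c_j$ be exterior multiplication by the three families in \eqref{frame}. Then $D=A+G$, where $G=\sum_jc_j\,\partial/\partial\bar\eta_j$ and $A$ is the operator of Lemma \ref{bochner} with
$$
t_j=-\eta_j+2n\,\partial/\partial\bar\eta_j,\qquad[t_j^*,t_k]=4n\,\delta_{jk}.
$$
We compute $\{A,G^*\}=-\sum_ja_jc_j^*$. Lemma \ref{bochner} therefore gives
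$$
{\mathcal D}_1^2=\{A,A^*\}+\{G,G^*\}-\sum_j(a_jc_j^*+c_ja_j^*) \ \ge \ 4n(n-{\mathcal N})-2n ,
$$
which is at least $2n$ in degrees at most $n-1$. For general $s$, substitute $(z,\eta)=s(z',\eta')$. With respect to the frame \eqref{frame}, $D$ becomes the operator just considered, with $f$ replaced by $s^{-2}f(sz')$. Since $f$ was arbitrary, \eqref{lowgap} follows.

The operator ${\mathcal D}_s$ is symmetric and of first order, and its principal part has constant coefficients independent of $f$. By Chernoff's theorem \cite{Ch}, it and its powers are essentially self-adjoint on $C_c^\infty$. The group $e^{it{\mathcal D}_s}$ preserves $C_c^\infty$ and enlarges supports by at most $C_ns|t|$. This speed depends only on the principal part.

We use these facts to localise functions of ${\mathcal D}_s$, as in \cite{CGT}. Fix an even nonnegative $\zeta\in C_c^\infty(-1,1)$ with integral $1$, and put
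$$
m(x)=\int\zeta(t)e^{iLtx}\,dt,\qquad
q(x)=\frac{1-m(x)}{x}=-i\int\zeta(t)\int_0^{Lt}e^{it'x}\,dt'\,dt .
$$
Choose $L=L(n)$ so large that $|m(x)|\le(2C_0^2)^{-1}$ for $|x|\ge1$. Note that $|q|\le L$.

Since $m$ is even, $S_s=m({\mathcal D}_s)$ is a function of ${\mathcal D}_s^2$. So it preserves degree and commutes with $D$. Since $q$ is odd, $q({\mathcal D}_s)=(D+D^*)\,p({\mathcal D}_s^2)$ for a bounded function $p$. Let $h_s=D^*p({\mathcal D}_s^2)$ be its degree-lowering part. Both $S_s$ and $h_s$ preserve $C_c^\infty$ and enlarge supports by at most $C_nLs$. Moreover
\begin{equation}\label{hS}
Dh_s+h_sD=1-S_s,\qquad\|h_su\|_s\le L\|u\|_s ,
\end{equation}
and by \eqref{lowgap},
\begin{equation}\label{small}
\|S_sv\|_s\le(2C_0^2)^{-1}\|v\|_s\qquad\text{if }\deg v\le n-1 .
\end{equation}

Now let $s_j=2^{-j}s_0$, where $s_0=s_0(n)$ is chosen so that $\sum_jC_nLs_j\le1/2$. Write $S_j,h_j$ for the operators at scale $s_j$, and define
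$$
H=\sum_{j\ge0}S_0S_1\cdots S_{j-1}h_j .
$$
If $\deg v\le n-1$, then alternating \eqref{small} and \eqref{compare} gives
\begin{equation}\label{product}
\|S_0\cdots S_{j-1}v\|_{s_0}\le(2C_0)^{-j}\|v\|_{s_j}\le2^{-j}\|v\|_{s_0}.
\end{equation}
If $\deg u\le n$, we may use the first inequality with $v=h_ju$. So the $j$th term of $Hu$ has norm at most
$$
(2C_0)^{-j}L\,\|u\|_{s_j}\le2^{-j}L\,\|u\|_{s_0}.
$$
This proves (i), and (ii) follows from the choice of $s_0$. Finally, by \eqref{hS} the partial sum $H_J$ over $j\le J$ satisfies
$$
DH_Jv+H_JDv=v-S_0\cdots S_Jv .
$$
When $\deg v\le n-1$ the last term tends to $0$ by \eqref{product}, and (iii) follows.

\section*{\bf Some applications}

In the proofs of Theorems \ref{vdc} and \ref{hess} we may assume that $|\lambda|\ge1$. By scaling and a partition of unity, we may also assume that $\Omega=\B_6$ and $\phi\in C_c^\infty(\B_1)$.

Both proofs use a Whitney decomposition. Let $Z\subset\C^n$ be finite, let $k\ge2$, and suppose that
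\begin{equation}\label{loj}
|\nabla f(z)| \ \gtrsim \ \min(1,\dist(z,Z))^{k-1}\qquad\text{on }\B_2 .
\end{equation}
Given $\delta$ with $|\lambda|^{-1/k}\le\delta\le1$, the function
$$
\rho(z)=\min\bigl(\delta,\max(|\lambda|^{-1/k},\dist(z,Z))\bigr)
$$
is $1$-Lipschitz. So we can write $\phi=\sum_i\phi_i$, where $\phi_i$ is a bump supported in $\B_{\rho_i/4}(z_i)$, with $z_i\in\B_1$ and $\rho_i=\rho(z_i)$, and these balls have bounded overlap. In particular $\sum_i\rho_i^{2n}\lesssim1$, and each dyadic range contains $O(\#Z)$ of the radii $\rho_i<\delta$. For every $N$,
\begin{equation}\label{whitney}
|I_{\phi_i}(\lambda f)| \ \lesssim \ \rho_i^{2n}\,(|\lambda|\rho_i^k)^{-N}.
\end{equation}
Indeed this is trivial if $\rho_i=|\lambda|^{-1/k}$. Otherwise $|\nabla f|\gtrsim\rho_i^{k-1}$ on $\B_{\rho_i/2}(z_i)$, and we apply Theorem \ref{main} after rescaling.

\section{Proof of Theorem \ref{vdc}}\label{proof-vdc}

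The case $k=1$ is contained in Theorem \ref{main}, so let $k\ge2$. The function $\log|\partial^\alpha f|$ is harmonic and nonnegative. Put $T=1+\log|\partial^\alpha f(0)|$. By Harnack's inequality, there is a $c=c(n)>0$ such that
$$
|\partial^\alpha f|\gtrsim e^{cT},\qquad|\nabla\log\partial^\alpha f|\lesssim T\qquad\text{on }\B_2 .
$$
Split $\phi$ into $O(r^{-2n})$ bumps at scale $r=c_1/T$, with $c_1$ small. For the bump centred at $a$, replace $f$ and $\lambda$ by
$$
\frac{f(a+rz)}{r^k\partial^\alpha f(a)}\qquad\text{and}\qquad\lambda r^k\partial^\alpha f(a).
$$
The new parameter has modulus $\gtrsim|\lambda|T^{-k}e^{cT}\gtrsim|\lambda|$, and the Jacobian is $r^{2n}$. So it suffices to prove the theorem when
\begin{equation}\label{model}
|\partial^\alpha f-1|\le1/2\qquad\text{on }\B_{4k}.
\end{equation}

{\bf Pure derivatives.} By freezing the other variables we may take $n=1$. By the Hermite--Genocchi formula, a divided difference of $f'$ of order $k-1$ is an average of $f^{(k)}/(k-1)!$. So it cannot vanish, and the set $Z$ of zeros of $f'$ in $\B_4$ has at most $k-1$ points.

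We verify \eqref{loj}. Let $z\in\B_2\setminus Z$ and $r=\min(1,\dist(z,Z))$. The function $g(w)=r^{1-k}f'(z+rw)$ has no zeros in $\B_1$, and $\frac12\le|g^{(k-1)}|\le\frac32$ there. By Cauchy's estimate, $M:=\sup_{\B_{1/2}}|g|\gtrsim1$. Since $g$ differs by $O(1)$ from a polynomial of degree at most $k-2$, we have $|g|\le CM$ on $\B_1$. Harnack's inequality for $\log(CM/|g|)$ now gives $|g(0)|\gtrsim M\gtrsim1$, which is \eqref{loj}.

Summing \eqref{whitney} with $\delta=1$ and $N=2$, we obtain $|I_\phi(\lambda f)|\lesssim|\lambda|^{-2/k}$.

{\bf Mixed derivatives.} Here we take differences, as in \cite{CCW}. Write $\partial^\alpha=\partial_{j_1}\cdots\partial_{j_k}$. For $y\in\C^{k-1}$, let $\Delta_yf$ be the iterated difference of $f$ with step $y_i$ in the variable $z_{j_i}$, $1\le i\le k-1$. Applying the Cauchy--Schwarz inequality $k-1$ times gives
$$
|I_\phi(\lambda f)|^{2^{k-1}} \ \lesssim \ \int_{\max|y_i|\le2}|I_{\phi_y}(\lambda\Delta_yf)|\,dy ,
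$$
where the $\phi_y$ are bumps supported in $\B_1$. Now $\partial_{j_k}\Delta_yf$ is $y_1\cdots y_{k-1}$ times an average of $\partial^\alpha f$. By \eqref{model} and Theorem \ref{main}, the integrand is $O((1+|\lambda y_1\cdots y_{k-1}|)^{-3})$. The integral is therefore $O(|\lambda|^{-2})$ if $k=2$, and $O(|\lambda|^{-s})$ for every $0<s<2$ in general. This completes the proof.

\section{Proof of Theorem \ref{hess}}\label{proof-hess}

All singular values of $f''$ are at least $1$. Hence $\log|\det f''|$ is harmonic and nonnegative, and $|\det f''|^{1/n}\le\|f''\|\le|\det f''|$. Put $T=1+\log|\det f''(0)|$. By Harnack's inequality there are $0<c\le1\le C$, depending only on $n$, such that
\begin{equation}\label{hess-size}
e^{cT} \ \lesssim \ \|f''\| \ \le \ e^{CT}\qquad\text{on }\B_5 .
\end{equation}
We will see that the number of critical points is polynomial in $T$, while each contributes a term which is exponentially small in $T$.

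{\bf The critical points.} Local inverses of $\nabla f$ have derivatives of norm at most $1$. By lifting radial segments we obtain, for each $z\in\B_3$, a $1$-Lipschitz branch of the inverse of $\nabla f$ on $\B_1(\nabla f(z))$ which takes $\nabla f(z)$ to $z$. Hence \eqref{loj} holds with $k=2$, where $Z$ is the set of critical points in $\B_3$.

The branches belonging to different points of $Z$ have disjoint images in $\B_4$. Each image carries the same positive mass for the measure $(i\partial\db u)^n$, where $u=\log(1+|\nabla f|^2)$. If $Z\ne\emptyset$, then $0\le u\lesssim T$ on $\B_5$ by \eqref{hess-size}. The Chern--Levine--Nirenberg inequality \cite[Ch.\ III]{Dem} states that $\int_{\B_4}(i\partial\db u)^n\lesssim\sup_{\B_5}|u|^n$ for plurisubharmonic $u$. Therefore
\begin{equation}\label{count}
\#Z \ \lesssim \ T^n .
\end{equation}

{\bf A one-dimensional gain.} Put $\epsilon=c/(20n)$ and $\delta=\frac14(|\lambda|e^T)^{-\epsilon}$. We claim that for a bump $\psi$ at scale $r\le\delta$, centred at $a\in\B_1$,
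\begin{equation}\label{gain}
|I_\psi(\lambda f)| \ \lesssim \ r^{2n}\Bigl[(|\lambda|r^2e^{cT})^{-1/2}+(|\lambda|e^T)^{-n}\Bigr].
\end{equation}
Fix $m=m(n)$ with $\epsilon(m-1)\ge C+n+1$, and let $P$ be the Taylor polynomial of $f$ of degree $m$ at $a$. By \eqref{hess-size} and Cauchy's estimates,
$$
\|f''-P''\|\le2e^{CT}r^{m-1}\le\tfrac12,\qquad|\lambda|\,|f-P|\le(|\lambda|e^T)^{-n}\qquad\text{on }\B_r(a).
$$
So we may replace $f$ by $P$, and $\|P''\|\gtrsim e^{cT}$ on $\B_r(a)$.

Let $\Phi={\rm Re}(\lambda P)+{\rm Im}(\lambda P)$. At each point of $\B_r(a)$, the bound $|\partial_v^2\Phi|\gtrsim|\lambda|e^{cT}$ holds for some $v$ in a fixed finite set of real directions. Partition the ball accordingly. As $\Phi$ has degree at most $m$, each piece meets any line in $O(1)$ intervals. The real van der Corput lemma with $k=2$, applied on these intervals, proves \eqref{gain}.

{\bf Conclusion.} Suppose first that $|\lambda|\le\delta^{-4}$, so that $|\lambda|\lesssim e^{8\epsilon T}$. Split $\phi$ into bumps at scale $\delta$. Since $|\lambda|\delta^2\gtrsim e^{-2\epsilon T}$ and $(c-2\epsilon)/2\ge8n\epsilon$, \eqref{gain} gives
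$$
|I_\phi(\lambda f)| \ \lesssim \ e^{-(c-2\epsilon)T/2}+|\lambda|^{-n} \ \lesssim \ |\lambda|^{-n}.
$$

Now suppose that $|\lambda|>\delta^{-4}$. We use the Whitney decomposition with this $\delta$, and \eqref{whitney} with $N=2n+2$. The terms with $\rho_i=\delta$ contribute $O((|\lambda|\delta^2)^{-N})=O(|\lambda|^{-n})$ in total. For the other terms, \eqref{gain} gives $|I_{\phi_i}(\lambda f)|\lesssim\rho_i^{2n}e^{-cT/2}$. Taking the geometric mean with \eqref{whitney}, we get
$$
|I_{\phi_i}(\lambda f)| \ \lesssim \ |\lambda|^{-n}\,e^{-cT/4}\,(|\lambda|\rho_i^2)^{-1}.
$$
By \eqref{count} these terms sum to $O(T^ne^{-cT/4}|\lambda|^{-n})=O(|\lambda|^{-n})$. This proves Theorem \ref{hess}.

\section{Proof of Corollary \ref{cor}}\label{proof-cor}

(a) Up to a fixed linear change of the variable $w$, the Fourier transform of the push-forward is $I_\phi(w\cdot F)$. By Theorem \ref{main} this is $O((1+|w|)^{-N})$ for every $N$, and the first assertion follows by Fourier inversion. Taking $F=f$ and $\phi\ge{\bf 1}_K$ gives the sublevel set bound. In the same way, \eqref{main-g} shows that the push-forward of $\phi|g|^2dz$ has a continuous density bounded by $C\int_\Omega|g|^2$. By the coarea formula, its value at $a$ is $\int_{\{f=a\}}\phi|g|^2|\nabla f|^{-2}\,d{\mathcal H}^{2n-2}$.

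(b) This is the Stein--Tomas argument; see \cite{Stein}. Let $U(\lambda)b$ be the integral in question, regarded as a function of $\xi$. The operator $U(\lambda)U(\lambda')^*$ is uniformly bounded on $L^2$. By Theorem \ref{hess}, whose hypothesis is unaffected by adding a linear function to $f$, its kernel is $O(|\lambda-\lambda'|^{-n})$. So its $L^{q'}\to L^q$ norm is $O(|\lambda-\lambda'|^{-4/q})$. The Hardy--Littlewood--Sobolev inequality in $\lambda\in{\mathbb R}^2$ finishes the proof.

(c) Fix $\psi\in C_c^\infty(\B_1)$ with $\psi(0)=1$, and let $V$ be an open set at distance $\mu>0$ from $\nabla f(\C^n)$. By Theorem \ref{main} and scaling,
$$
\Bigl|\int\e(f(z)-\xi\cdot z)\,\psi(z/R)\,dz\Bigr| \ \lesssim \ R^{2n}(R\mu)^{-2n-1}
$$
uniformly for $\xi\in V$. As $R\to\infty$, $\e(f)\psi(\cdot/R)\to\e(f)$ in the sense of tempered distributions. Hence the transform of $\e(f)$ vanishes on $V$.

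\end{document}
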